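# The inexact proximal point method for optimal transport can diverge for every fixed number of inner iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inexact proximal point method for optimal transport (IPOT) replaces each entropic proximal step by $L$ warm-started Sinkhorn iterations. It is usually run with $L=1$, where it coincides with Bregman Douglas–Rachford splitting. Whether it always converges has been an open question. We answer it in the negative, for every $L$. On one $4\times3$ problem, with finite costs and the standard initialization, the iterates oscillate forever whenever $\beta L$ is small, where $\beta$ is the proximal parameter. Even their averages stay away from the feasible set. In the other direction, for $L=1$ and every problem, the iterates converge to the optimal plan of maximal entropy once $\beta$ is large enough. Both results come from treating IPOT as a primal-dual method whose multiplier accumulates residuals.

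## 1 Introduction

Sinkhorn's algorithm solves the entropic regularization of an optimal transport problem by rescaling the rows and columns of a matrix [6]. The regularization leaves a bias, which the entropic proximal point method removes by solving a sequence of such problems. To make this affordable, Xie, Wang, Wang and Zha [14] stop each Sinkhorn run after $L$ iterations and reuse its last scaling vector in the next run. Their method, IPOT, is normally used with $L=1$, for instance in training vision-language models [1].

The existing theory of IPOT assumes that the errors of the inner runs are controlled, and this assumption has not been verified for a fixed $L$. Chin and Schiffer [2] showed that IPOT with $L=1$ is the Bregman Douglas–Rachford splitting of Ma, Xiao and Zhao [9], and left its convergence open.

We approach the question through an idea of Molinari, Massias, Rosasco and Villa [10]. They study a linearly constrained problem with a multiplier that sums the constraint residuals and is extrapolated before use. A primal-dual energy then controls the Lagrangian gap and the feasibility, which together certify optimality. IPOT has the same structure, except that it sums *logarithmic* residuals. The energy argument carries over with one extra term, which is harmless near a solution. Far from a solution the logarithm can feed energy into the iteration, and we build an example in which it does so forever.

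Our contributions are the following.

- We give a transport problem on which IPOT diverges for all $L\ge1$ and all sufficiently small $\beta L$. The marginal error is at least $0.9$ for more than half of the iterations, and averaging does not restore feasibility.
- We obtain the same failure for uniform marginals and the quadratic cost in the plane.
- For $L=1$, we prove convergence on every problem when $\beta$ is large, without uniqueness or nondegeneracy assumptions.
- We show that summing linear residuals instead restores convergence for every $\beta$.

Section 2 recalls the problem and Section 3 the algorithm. Section 4 states the results, and Section 5 compares them with earlier work. Section 6 treats two special cases. The main proofs are in the appendices.

**Notation.** Products $\odot$, quotients, exponentials and logarithms act entrywise, and matrix norms are entrywise. We write $s_+=\max\{s,0\}$, and $a=b\pm\varepsilon$ for $|a-b|\le\varepsilon$. For probability vectors or matrices, $\mathrm{KL}(P|Q)=\sum P\log(P/Q)$. We use Pinsker's inequality in the form
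$$\|P-Q\|_1^2\le \mathrm{KL}(P|Q)+\mathrm{KL}(Q|P).$$
For a probability vector $\nu$, we set $\|u\|_\nu^2=\sum_j\nu_ju_j^2$ and $\mathrm{Var}_\nu(u)=\|u\|_\nu^2-\langle\nu,u\rangle^2$.

## 2 Background on entropic and proximal optimal transport

Let $\mu\in\mathbb R^n$ and $\nu\in\mathbb R^m$ be probability vectors, and let $C\in\mathbb R^{n\times m}$. The transport problem is
$$\min_{P\in\Pi}\langle C,P\rangle,\qquad \Pi=\{P\ge0:\ P\mathbf 1=\mu,\ P^\top\mathbf 1=\nu\}.\tag{1}$$
Fix a dual solution $(\alpha^\star,\psi^\star)$. The *Lagrangian gap* of a matrix $X\ge0$ is
$$\mathrm{gap}(X)=\sum_{i,j}(C_{ij}-\alpha_i^\star-\psi_j^\star)X_{ij}\ge0 .$$
A matrix solves (1) exactly when it is feasible and has zero gap.

Let $H(P)=\sum P\log P$, and let $P^\star$ be the unique minimizer of $H$ among the solutions of (1). For $s\ge0$, the entropic plan $P(s)$ minimizes $s\langle C,P\rangle+H(P)$ over $\Pi$. We use two classical facts. First, $P(s)$ is the unique element of $\Pi$ of the form $(e^{f_i+g_j-sC_{ij}})$ [12]. Second, $P(s)\to P^\star$ as $s\to\infty$ [5].

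The exact proximal point method minimizes $\langle C,P\rangle+\beta\,\mathrm{KL}(P|\Gamma^t)$ over $\Pi$ to obtain $\Gamma^{t+1}$. From a positive rank-one matrix it produces $\Gamma^t=P(t/\beta)$ for $t\ge1$. It therefore converges for every $\beta>0$.

## 3 Algorithm and assumptions

### 3.1 Algorithm

Fix $\beta>0$ and an integer $L\ge1$. Given $(\Gamma^t,b^t)$, IPOT performs
$$
\begin{cases}
Q=e^{-C/\beta}\odot\Gamma^t,\qquad b=b^t,\\
\text{repeat $L$ times:}\quad a\leftarrow\mu/(Qb),\quad b\leftarrow\nu/(Q^\top a),\\
\Gamma^{t+1}=\mathrm{diag}(a)\,Q\,\mathrm{diag}(b),\qquad b^{t+1}=b.
\end{cases}\tag{2}
$$

### 3.2 Assumptions

Throughout, $C$ is finite and $\mu,\nu$ are strictly positive. The initialization is standard: $b^0$ is a positive constant vector, and $\Gamma^0$ is either $\mathbf 1\mathbf 1^\top$, as in [14], or $\mu\nu^\top$.

### 3.3 Primal-dual form

Set $d^t=\log b^t$. By induction,
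$$\Gamma^t_{ij}=\nu_j\exp(f_i^t+g_j^t-tC_{ij}/\beta),\qquad g^{t+1}=g^t+d^{t+1}.\tag{3}$$
Here $g^0=-\log\nu$ or $g^0=0$, according to the choice of $\Gamma^0$. Put $g^{-1}=g^0-d^0$, and define
$$S_t(q)_j=-\log\sum_i\frac{\mu_ie^{-tC_{ij}/\beta}}{\sum_k\nu_ke^{q_k-tC_{ik}/\beta}}.$$
In the variable $q=g^t+\log b$, one inner iteration of (2) is $q\leftarrow S_{t+1}(q)$. Hence
$$g^{t+1}=S_{t+1}^{\,L}(2g^t-g^{t-1}).\tag{4}$$
The warm start is thus an extrapolation of the kind used in [10]. For $L=1$, the interpretation as annealed Sinkhorn with momentum appears in [2].

When $L=1$, let $X^{t+1}=\mathrm{diag}(a)\,Q\,\mathrm{diag}(e^{d^t})$ be the matrix after the row scaling. Its row sums are $\mu$, and we call its column sums $c^{t+1}$. Then
$$\Gamma^{t+1}=X^{t+1}\mathrm{diag}(\nu/c^{t+1}),\qquad d^{t+1}=d^t+\log(\nu/c^{t+1}).\tag{5}$$
So $d^t$ is a multiplier for the column constraint, and it sums logarithmic residuals.

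## 4 Divergence and convergence

For $\lambda\ge2$, consider
$$
C=\begin{pmatrix}0&\lambda&\lambda\\ \lambda&0&0\\ \lambda+2&0&3\lambda\\ \lambda+2&0&1\end{pmatrix},\qquad
\mu\propto(1,1,\lambda^{-2},\lambda^{-2}),\qquad
\nu\propto(1,\lambda^{-1},\lambda^{-3}).\tag{6}
$$

**Theorem 1 (Divergence).** *There is $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$, $L\ge1$ and $0<\beta L\le1/\lambda$. Then the iterates (2) for problem (6) satisfy:*

1. *$\liminf_t\Gamma^t_{21}\le0.01$ and $\limsup_t\Gamma^t_{21}\ge0.49$;*
2. *the set of $t$ with $\|\Gamma^t\mathbf 1-\mu\|_1\ge0.9$ has lower density at least $5/8$;*
3. *the averages $\hat\Gamma^t=\frac1t\sum_{k=1}^t\Gamma^k$ satisfy $\liminf_t\|\hat\Gamma^t\mathbf 1-\mu\|_1\ge1/5$.*

The iteration depends on $C$ and $\beta$ only through $C/\beta$. Rescaling the cost therefore gives a counterexample for every pair $(\beta,L)$.

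The proof is in Appendix B.1. Informally, (4) is a second-order equation, and the potentials of columns 2 and 3 move like two particles $x$ and $y$. A column accelerates upward when it receives too little mass, and downward when it receives too much. Rows 3 and 4 give $x$ a floor, on which it lands without bouncing.

On its way up, $x$ pushes $y$ ahead of it through row 4. Column 3 then takes the heavy row 2 first, so $x$ keeps accelerating beyond its equilibrium. Nothing similar happens on the way down. As a result, $x$ has enough energy to reach the floor again, and the cycle restarts.

The table shows one cycle in rescaled time $s$ and rescaled position, with the floor at $-4$.

| time $s$ | column receiving row 2 | $x$ | $y$ |
|---|---|---|---|
| $[0,2]$ | 1 | $-4+s^2/2$ | equals $x+2$ from $s=3/2$ on |
| $[2,3]$ | 3 | $-4+s^2/2$ | $2(s-2)-\frac32(s-2)^2$ |
| $[3,6+\sqrt{10}]$ | 2 | $5-(s-6)^2/2$ | equals $x$ |
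| until $6+2\sqrt{10}-\sqrt2$ | 1 | falls to $-4$ | at most $0$ |

For large $\beta$, the iterates stay close to the entropic path and no such cycle can start.

**Theorem 2 (Convergence for large $\beta$).** *Let $L=1$. For every $(C,\mu,\nu)$ there is $\beta_0$ such that, for all $\beta\ge\beta_0$,*
$$\Gamma^t\to P^\star,\qquad \sum_{t\ge1}\Big(\mathrm{gap}(X^t)+\|c^t-\nu\|_1^2\Big)<\infty .$$
*Moreover, the averages $\hat X^t=\frac1t\sum_{k=1}^tX^k$ have Lagrangian gap and marginal error $O(1/t)$.*

The next statement shows that the failure comes from the logarithm in (5). It keeps both scalings and changes only the warm start.

**Proposition 3 (Linear residuals).** *Let $L=1$, and replace the second update in (5) by $d^{t+1}=d^t+\nu-c^{t+1}$. Then $\Gamma^t\to P^\star$ for every problem and every $\beta>0$.*

These two results are proved in Appendices B.2 and B.3.

## 5 Comparison with existing results

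### 5.1 Controlled inner accuracy

- *Inexact proximal point methods.* The convergence theory in [14] imposes conditions on the accumulated inner errors. Yang and Toh [16] give an inexact Bregman proximal point method with a checkable stopping rule. Theorem 1 shows that no fixed number of inner iterations can replace such conditions on all problems.

### 5.2 Fixed work per iteration

- *IPOT and Bregman Douglas–Rachford splitting.* The splitting was proposed in [9] and implemented on GPUs in [15]. Convergence with one inner iteration is sometimes quoted as established [11], whereas [2] points out that the hypotheses of [14] have not been shown to hold in that case. We know of no earlier proof of divergence for (2), for any $L$.

- *Bregman ADMM.* Wang and Banerjee [13] combine entropic steps with a linear multiplier update. Proposition 3 is a variant of their idea, included for contrast. Hou and Toh [7] prove global and R-linear convergence for a Bregman ADMM with a logarithmic dual update. Theirs is the closest work to Theorem 2. We have not matched their scheme and hypotheses to (2), so the two positive results may overlap. Our main claim is Theorem 1, which shows that any convergence theorem for (2) must restrict $\beta$ or the data.

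- *Annealed Sinkhorn.* Convergence of Sinkhorn iterations with a decreasing temperature is studied in [3, 8]. Our counterexample concerns the specific extrapolation (4).

- *Primal-dual methods.* Dual extrapolation and its energy estimate go back to Chambolle and Pock [4]. Lemmas 5 and 6 below are entropic counterparts of the one-step estimate and the gap-plus-feasibility criterion of [10].

## 6 The special cases of assignment and quadratic cost

The uneven weights and the form of the cost in (6) are not essential.

**Corollary 4.** *There is a square problem with uniform marginals and cost $\|p_i-q_j\|^2$, with points $p_i,q_j\in\mathbb R^2$ that may repeat, on which the following holds for all sufficiently small $\beta L$. IPOT does not converge, and conclusions 2 and 3 of Theorem 1 hold.*

*Proof.* Take an integer $\lambda\ge\lambda_0$, and unit vectors $q_1,q_2,q_3\in\mathbb R^2$ with sum zero. The map $p\mapsto(-2\langle p,q_j\rangle)_j$ is onto the vectors of $\mathbb R^3$ with sum zero. So there are points $p_i$ for which $\|p_i-q_j\|^2-C_{ij}$ depends only on $i$. Such row constants are absorbed by $a$ in (2).

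Choose an integer $K$ such that all $K\mu_i$ and $K\nu_j$ are integers. Repeat row $i$ exactly $K\mu_i$ times and column $j$ exactly $K\nu_j$ times, with uniform weights. Substitution in (2) shows that, for $t\ge1$, the new iterates have entries $\Gamma^t_{ij}/(K^2\mu_i\nu_j)$ on block $(i,j)$. Here $\Gamma^t$ is the iterate for (6) started at $\mu\nu^\top$. The marginal errors are therefore the same, and Theorem 1 applies. ∎

## 7 Conclusion

IPOT with a fixed number of inner iterations does not always converge, and neither does Bregman Douglas–Rachford splitting for optimal transport. With one inner iteration, it converges when the proximal parameter is large enough for the problem at hand.

We have not computed $\lambda_0$, and our $\beta_0$ depends on the whole problem. We do not know whether $\beta\ge c\|C\|_\infty$ suffices for a universal constant $c$, or whether Theorem 2 extends to $L\ge2$.

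## Appendix A. Preliminary lemmas

### A.1 Primal-dual estimates

In this subsection $L=1$. For $P\in\Pi$, $p\in\mathbb R^m$ and $t\ge1$, define
$$
\begin{aligned}
E_t(P,p)&=\mathrm{KL}(P|\Gamma^t)+\tfrac12\mathrm{Var}_\nu(d^t-p),\\
G_t(P,p)&=\beta^{-1}\langle C,X^{t+1}-P\rangle+\langle p,\nu-c^{t+1}\rangle,\\
J_t&=\mathrm{KL}(\nu|c^{t+1})+\mathrm{KL}(c^{t+1}|\nu).
\end{aligned}
$$
By duality, $G_t(P^\star,\psi^\star/\beta)=\mathrm{gap}(X^{t+1})/\beta\ge0$. Set $\nu_{\min}=\min_j\nu_j$ and $\theta=\nu_{\min}^2/1200$.

**Lemma 5 (One-step estimate).** *Whatever the vector $d^t$ used to form $X^{t+1}$,*
$$\mathrm{KL}(P|\Gamma^t)-\mathrm{KL}(P|\Gamma^{t+1})\ge G_t+J_t+\langle d^t-p,\nu-c^{t+1}\rangle.\tag{7}$$
*If $d^{t+1}$ is given by (5), $E_t\le\theta$ and $G_t\ge-\theta$, then*
$$E_{t+1}+G_t+\tfrac14\|c^{t+1}-\nu\|_1^2\le E_t.\tag{8}$$

*Proof.* Write $X=X^{t+1}$ and $c=c^{t+1}$. We have $\log(X_{ij}/\Gamma^t_{ij})=\log a_i+d^t_j-C_{ij}/\beta$, and $P$ and $X$ have the same row sums. Thus
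$$\mathrm{KL}(P|\Gamma^t)-\mathrm{KL}(P|X)=\mathrm{KL}(X|\Gamma^t)+\langle d^t,\nu-c\rangle+\beta^{-1}\langle C,X-P\rangle.$$
The log-sum inequality gives $\mathrm{KL}(X|\Gamma^t)\ge\mathrm{KL}(c|\nu)$. Also, $\mathrm{KL}(P|X)-\mathrm{KL}(P|\Gamma^{t+1})=\mathrm{KL}(\nu|c)$. Adding proves (7).

For (8), put $\Delta=\log(\nu/c)$ and $\chi(s)=e^{-s}-1+s\ge0$. Then
$$\nu-c=\nu\odot(\Delta-\chi(\Delta)),\qquad \delta:=\langle\nu,\Delta\rangle=\langle\nu,\chi(\Delta)\rangle.\tag{9}$$
Let $u$ and $u'$ be $d^t-p$ and $d^{t+1}-p$, centered to have $\nu$-mean zero. Then $u'=u+\Delta-\delta\mathbf 1$. Since $J_t=\langle\Delta,\nu-c\rangle$, the last two terms of (7) add up to
$$\langle u',\nu-c\rangle=\tfrac12\big(\|u'\|_\nu^2-\|u\|_\nu^2+\|\Delta\|_\nu^2-\delta^2\big)-\sum_j\nu_ju_j'\chi(\Delta_j).\tag{10}$$
The last sum is the extra term caused by the logarithm. To control it we bound $\|u'\|_\infty$.

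By (7) and the inequalities of Pinsker and Young,
$$J_t\le\mathrm{KL}(P|\Gamma^t)+\theta+\tfrac12\|u\|_\infty^2+\tfrac12J_t.$$
As $\|u\|_\infty^2\le\|u\|_\nu^2/\nu_{\min}$, this gives $J_t\le4\theta/\nu_{\min}=\nu_{\min}/300$.

Now $J_t=\sum_j\nu_j\Delta_j(1-e^{-\Delta_j})$ has nonnegative terms, and $s(1-e^{-s})\ge1/272$ for $|s|\ge1/16$. Hence $\|\Delta\|_\infty<1/16$. Together with $\|u\|_\infty\le1/24$, this yields
$$\|u'\|_\infty\le\tfrac14,\qquad \delta\le\min\big\{\tfrac1{16},\tfrac23\|\Delta\|_\nu^2\big\},\qquad \|c-\nu\|_1^2\le\tfrac54\|\Delta\|_\nu^2.$$
Inserting (10) into (7), we obtain
$$E_t-E_{t+1}-G_t\ge\tfrac12\|\Delta\|_\nu^2-\tfrac12\delta^2-\tfrac14\delta\ge\tfrac5{16}\|\Delta\|_\nu^2\ge\tfrac14\|c-\nu\|_1^2.\qquad∎$$

**Lemma 6 (Gap and feasibility identify the limit).** *For any choice of the vectors $d^t$, if $\mathrm{gap}(X^t)\to0$ and $c^t\to\nu$, then $\Gamma^t\to P^\star$.*

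*Proof.* Since $\|\Gamma^t-X^t\|_1=\|c^t-\nu\|_1$, every cluster point $\bar P$ of $(\Gamma^t)$ solves (1). The matrix $\log\Gamma^t+tC/\beta$ is the sum of a row term and a column term. Therefore
$$\mathrm{KL}(\bar P|\Gamma^t)-\mathrm{KL}(P^\star|\Gamma^t)=H(\bar P)-H(P^\star).$$
The first term tends to zero along a subsequence. So $H(\bar P)\le H(P^\star)$, and $\bar P=P^\star$. ∎

### A.2 A piecewise linear model of the example

In this subsection and in B.1, the problem is (6), $L$ is arbitrary and $\beta L\le1/\lambda$. Set
$$U=L\log\lambda,\qquad h=\frac1L,\qquad \omega=\frac1{\beta U},\qquad \kappa_t=\omega t,\qquad \varepsilon=\frac{\log12}{\log\lambda}.$$
Note that $\omega\ge\lambda/\log\lambda$. We take $\lambda$ large enough that $\omega\ge2$ and $\varepsilon\le1/100$.

Let $v=(0,\lambda,\lambda)$. Adding $v_j$ to column $j$ of $C$, and subtracting $\lambda$ from rows 2, 3 and 4, gives
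$$R=\begin{pmatrix}0&2\lambda&2\lambda\\0&0&0\\2&0&3\lambda\\2&0&1\end{pmatrix}.$$
The vectors $\bar g^t=g^t+tv/\beta$ satisfy (4) with $R$ in place of $C$. Since $S_t$ commutes with adding constants, it suffices to follow
$$x_t=(\bar g^t_2-\bar g^t_1)/U,\qquad y_t=(\bar g^t_3-\bar g^t_1)/U.$$
The initial conditions are
$$(x_0,y_0)\in\{(h,3h),(0,0)\},\qquad x_0-x_{-1}=y_0-y_{-1}=\omega\lambda.\tag{11}$$
Write $\tilde x_t=2x_t-x_{t-1}$ and $\tilde y_t=2y_t-y_{t-1}$. *Step $t$* produces $(x_{t+1},y_{t+1})$ from this point. We call it *admissible* if
$$\max\{\tilde x_t,\tilde y_t,0\}\le2\lambda\kappa_{t+1}-1.$$

For $\kappa\ge2$, define
$$\Phi_\kappa(x,y)=\Big(\min\{A,B\},\ \min\big\{A,\max\{B+\kappa,\ y-h\}\big\}\Big),$$
where
$$A=\max\{0,\ x-h,\ y-3h\},\qquad B=\max\{x+h,\ 2h-2\kappa\}.$$
This map is nonexpansive in the maximum norm.

**Lemma 7 (Approximation).** *If step $t$ is admissible, then*
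$$\big\|(x_{t+1},y_{t+1})-\Phi^L_{\kappa_{t+1}}(\tilde x_t,\tilde y_t)\big\|_\infty\le\varepsilon.$$
*The same bound holds between the $l$-th inner iterate and $\Phi^l_{\kappa_{t+1}}(\tilde x_t,\tilde y_t)$, for every $l\le L$.*

*Proof.* Let $\kappa=\kappa_{t+1}$, and apply one inner iteration to $q=U(0,x,y)$. The normalizing constants of $\mu$ and $\nu$ cancel in differences of coordinates, so we omit them. Replace both sums in the definition of $S_{t+1}$ by their largest terms. Coordinate $j$, divided by $U$, becomes $\min_i(\rho_i+\kappa R_{ij})$, where
$$
\begin{aligned}
\rho_1&=\max\{0,\ x-h-2\lambda\kappa,\ y-3h-2\lambda\kappa\},&\rho_2&=A,\\
\rho_3&=\max\{B,\ y-h-3\lambda\kappa\},&\rho_4&=\max\{B,\ y-h-\kappa\}.
\end{aligned}
$$
The sums have four and three terms. So the error in each coordinate lies in $[-\log4,\log3]/U$, and the error in a difference of coordinates is at most $h\varepsilon$.

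Suppose that $\max\{x,y\}\le2\lambda\kappa$. Then $\rho_1=0$ and $\rho_3=B$, and the first coordinate is $0$. Moreover, $\rho_1+2\lambda\kappa\ge A$ and $\rho_3+3\lambda\kappa\ge A$. So the other two coordinates are $\Phi_\kappa(x,y)$.

The map $\Phi_\kappa$ does not increase $\max\{x,y,0\}$. By admissibility, all inner iterates therefore satisfy $\max\{x,y\}\le2\lambda\kappa$. By nonexpansiveness, their errors add up to at most $Lh\varepsilon=\varepsilon$. ∎

**Lemma 8 (The inner loop).** *Let $(x',y')=\Phi_\kappa^L(x,y)$ and $w=1+h-2\kappa$. Let $\mathrm{clip}$ denote the projection onto $[-1,1]$.*

*(a) We always have $x-1\le x'\le\max\{x+1,w\}$, $y'\ge y-3$, and*
$$\min\{0,\ x'+\kappa\}\le y'\le\max\{x'+\kappa,\ y-1\}.$$

*(b) If $x\le-1$, then $x'=\max\{x+1,w\}$ and $y'\le(y-3)_+$.*

*(c) If $x\ge-\kappa$, then $0\le y'-x'_+\le(y-x_+-3)_+$. If also $y\le x_+$, then $x'=x-\mathrm{clip}(x)$.*

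*(d) If $x\ge1-2\kappa$ and $y\ge x_++4$, then $(x',y')=(x+1,y-3)$.*

*Proof.* Let $(\xi_l,\eta_l)=\Phi_\kappa^l(x,y)$.

(a) The definition gives
$$\xi_l-h\le\xi_{l+1}\le\max\{\xi_l+h,\ 2h-2\kappa\},\qquad \eta_{l+1}\ge\eta_l-3h,$$
$$\min\{0,\ \xi_{l+1}+\kappa\}\le\eta_{l+1}\le\max\{\xi_{l+1}+\kappa,\ \eta_l-h\}.$$
By induction, $\xi_l\le\max\{x+lh,(l+1)h-2\kappa\}$ and $\eta_l\le\max\{\xi_l+\kappa,\,y-lh\}$. The claims follow.

(b) At every iteration $\xi_l\le0$ and $B\le0\le A$. So $\xi_{l+1}=B$ and $\eta_{l+1}\le(\eta_l-3h)_+$.

(c) If $\xi_l\ge-\kappa$, then $\xi_{l+1}=\min\{A,\xi_l+h\}\ge-\kappa$ and $\eta_{l+1}=A$. There are two cases.

- If $A=(\xi_l-h)_+$, then $\xi_l$ moves toward $0$ by $\min\{h,|\xi_l|\}$, and $\eta_{l+1}=(\xi_{l+1})_+$.
- Otherwise $A=\eta_l-3h>0$. Then either $\xi_{l+1}=\eta_{l+1}$, or $\xi_{l+1}=\xi_l+h<\eta_{l+1}$.

In both cases,
$$0\le\eta_{l+1}-(\xi_{l+1})_+\le\big(\eta_l-(\xi_l)_+-3h\big)_+.$$
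If $y\le x_+$, the first case occurs at every iteration.

(d) By induction, $A=\eta_l-3h\ge B=\xi_l+h$ for every $l<L$. ∎

Put $w_t=1+h-2\kappa_t$, $p_t=x_t-w_t$ and $D_t=y_t-(x_t)_+$. Both $w_t$ and $\kappa_t$ are affine in $t$. For an admissible step $t$, Lemmas 7 and 8 give
$$y_{t+1}\ge\min\{0,\ x_{t+1}+\kappa_{t+1}\}-2\varepsilon,\tag{12}$$
$$p_{t+1}=(2p_t-p_{t-1}+1)_+\pm\varepsilon\qquad\text{if }\tilde x_t\le-1,\tag{13}$$
$$-2\varepsilon\le D_{t+1}\le\big(\tilde y_t-(\tilde x_t)_+-3\big)_++2\varepsilon\qquad\text{if }\tilde x_t\ge-\kappa_{t+1}.\tag{14}$$
By convexity of the positive part, we also have
$$\tilde y_t-(\tilde x_t)_+\le2D_t-D_{t-1}.\tag{15}$$

Call a time $t$ *locked* if $|D_t|\le2\varepsilon$ and $D_{t-1}\ge-2\varepsilon$. Call it *quiet* if $y_t\le1$ and $y_t-y_{t-1}\le1$.

**Lemma 9 (Persistence).** *Let steps $t-1$ and $t$ be admissible.*

*(a) If $t$ is locked and $\tilde x_t\ge-\kappa_{t+1}$, then $t+1$ is locked and $x_{t+1}=\tilde x_t-\mathrm{clip}(\tilde x_t)\pm7\varepsilon$.*

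*(b) If $t$ is quiet, $\tilde x_t\le-1$ and $x_{t+1}+\kappa_{t+1}\le x_t+\kappa_t$, then $t+1$ is quiet.*

*Proof.* (a) By (15), $\tilde y_t\le(\tilde x_t)_++6\varepsilon$. So (14) gives $|D_{t+1}|\le2\varepsilon$. For the second claim, lower $\tilde y_t$ by $6\varepsilon$, apply Lemma 8(c), and use nonexpansiveness and Lemma 7.

(b) We have $\tilde y_t\le2$ and $\tilde y_t-1\le y_t$. Let $(x',y')=\Phi^L_{\kappa_{t+1}}(\tilde x_t,\tilde y_t)$. By Lemma 8(a) and (b),
$$y'\le0,\qquad y'\le\max\big\{\min\{0,\ x'+\kappa_{t+1}\},\ y_t\big\}.$$
By the hypothesis and (12) for step $t-1$, the inner minimum is at most $y_t+3\varepsilon$. Thus $y_{t+1}\le\varepsilon$ and $y_{t+1}-y_t\le4\varepsilon$. ∎

## Appendix B. Proofs of the main results

### B.1 Proof of Theorem 1

The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\lambda\to\infty$. They are uniform in $\beta$, in $L$ and in the time $T$ below. Velocity and acceleration mean first and second differences. We repeatedly use that an acceleration error $O(\varepsilon)$ over $O(N)$ steps changes the velocity by $o(N)$ and the position by $o(N^2)$.

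Call $T$ a *rest time* if all earlier steps are admissible and
$$T\ge\omega\lambda,\qquad |p_{T-1}|\le2,\qquad |p_T|\le2,\qquad T\text{ is quiet}.$$
We show that a rest time exists and that each one is followed by another. The definition involves fixed constants, so errors do not accumulate from one cycle to the next.

**Step 1: the first flight.** Let $V=\omega\lambda$. By (11), step $0$ is admissible and $\tilde y_0-\tilde x_0=D_0\in[0,2]$. So time $1$ is locked by (14), and $x_1-x_0=V\pm2$ by Lemmas 7 and 8(a).

By Lemma 9(a), the times stay locked and $x$ has acceleration $-1\pm7\varepsilon$ while $\tilde x_t\ge1$. These steps are admissible, because
$$\max\{\tilde x_t,\tilde y_t,0\}\le(V+2)(t+1)+3\le2V(t+1)-1.$$
Hence $x$ returns to $0$ at time $(2+o(1))V$, with speed $(1+o(1))V$. At that time $\kappa_t=(2+o(1))\omega V=o(V^2)$.

**Step 2: landing.** At most one step has $|\tilde x_t|<1$, and its acceleration is bounded. Afterwards, (13) gives acceleration $1\pm\varepsilon$ until the first time $t^*$ with $2p_{t^*}-p_{t^*-1}+1\le0$. The floor $w_t$ is at depth $o(V^2)$ and moves at speed $2\omega=o(V)$. So $t^*$ is reached after $o(V)$ steps, and the speed remains $(1+o(1))V$.

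The rest of this step uses only that the speed of the fall is much larger than $\omega$ and much smaller than $\kappa_t$. First, at least three consecutive points $\tilde x_t$ lie in $[-\kappa_{t+1},-3]$. The resulting times are locked and have $x_t<0$, hence $|y_t|\le2\varepsilon$. This produces a quiet time. Second, $x_t+\kappa_t$ decreases, so by Lemma 9(b) the times remain quiet up to $t^*$. These steps are admissible, since $\tilde x_t<1$ and $\tilde y_t\le2$.

By (13),
$$p_{t^*}\ge-\varepsilon,\qquad |p_{t^*+1}|\le\varepsilon,\qquad -\varepsilon\le p_{t^*+2}\le1+4\varepsilon.$$
Since $x_t+\kappa_t=p_t+1+h-\omega t$ and $\omega\ge2$, this quantity also decreases in the last two steps. Thus $t^*+2$ is quiet, and it is a rest time.

**Step 3: $x$ rises and picks up $y$.** Let $T$ be any rest time. Put $N=\sqrt{\kappa_T/2}$ and $s=(t-T)/N$. Then $N\ge\omega\sqrt{\lambda/2}$. Hence $\omega=o(N)$, and $\kappa_t=(2+o(1))N^2$ for $0\le s\le11$. All positions found in Steps 3 to 5 are $O(N^2)$, so each successive step is admissible.

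By (13), $p$ has acceleration at least $1-\varepsilon$ while $\tilde x_t\le-1$. Its velocity at $T$ is at least $-4$. After five steps, during which $p_t=O(1)$, the velocity is nonnegative and the positive part in (13) can be dropped. Therefore, for $0\le s\le5/2$,
$$x_t=\big(-4+\tfrac12s^2+o(1)\big)N^2,\qquad x_t-x_{t-1}=(s+o(1))N.\tag{16}$$
Let $t_1+1$ be the first time after $T$ with $x_t+\kappa_t>0$. It corresponds to $s=2+o(1)$.

Set $e_t=y_t-x_t-\kappa_t$. For $T\le t\le t_1$, Lemmas 7 and 8(a),(b) give
$$e_{t+1}\le(2e_t-e_{t-1}-2)_++2\varepsilon.\tag{17}$$
By (12), $e_t\ge-2\varepsilon$ for $T-1\le t\le t_1$. Since $T$ is a rest time,
$$e_T\le2N^2+O(1),\qquad e_T-e_{T-1}\le\omega+5.$$
Whenever $e_{t+1}>2\varepsilon$, (17) bounds the acceleration of $e$ by $-2+2\varepsilon$. As $(3/2)^2>2$, we reach $e_t\le2\varepsilon$ before $s=3/2$. From then on $2e_t-e_{t-1}-2\le6\varepsilon-2<0$. So $|e_t|\le2\varepsilon$ up to time $t_1$.

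**Step 4: $y$ leads.** By (17) and the bound $y'\ge y-3$ of Lemma 8(a), $e_{t_1+1}=O(1)$. At time $t_1+1$, therefore, $y$ lies between $-O(1)$ and $O(N)$, and its velocity is $(2+o(1))N$. In particular, $\tilde y_t\ge(\tilde x_t)_++4$ at that time.

Let $t_2$ be the first later time at which this inequality fails. Until then, Lemma 8(d) gives accelerations $1\pm\varepsilon$ for $x$ and $-3\pm\varepsilon$ for $y$. Hence (16) continues to hold, and
$$y_t=\big(2(s-2)-\tfrac32(s-2)^2+o(1)\big)N^2,\qquad y_t-x_t=\big(2-2(s-2)^2+o(1)\big)N^2.$$
The condition $\tilde y_t\ge4$ cannot fail for $s\le5/2$, where $y$ rises with speed of order $N$. By the first formula, it cannot fail for $5/2\le s\le3.1$ either. By the second formula, $t_2$ corresponds to $s=3+o(1)$. At that time $x$ has position $(\frac12+o(1))N^2$ and velocity $(3+o(1))N$.

**Step 5: $x$ returns to the floor.** By (14), $D_{t_2}\ge-2\varepsilon$ and $-2\varepsilon\le D_{t_2+1}\le1+2\varepsilon$. So $2D_{t_2+1}-D_{t_2}\le3$, and time $t_2+2$ is locked by (14) and (15). In these two steps the acceleration of $x$ is bounded, by Lemma 8(a).

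Lemma 9(a) now gives
$$x_t=\big(5-\tfrac12(s-6)^2+o(1)\big)N^2,\qquad y_t=(x_t)_+\pm2\varepsilon,$$
until $x$ crosses $0$. This happens at $s=6+\sqrt{10}+o(1)$, with speed $(\sqrt{10}+o(1))N$.

By (13), $x$ then has acceleration $1\pm\varepsilon$ until it meets the floor, at depth $(4+o(1))N^2$. Since $10-2\cdot4=2>0$, it does meet the floor, with speed $(\sqrt2+o(1))N$, at
$$s=6+2\sqrt{10}-\sqrt2+o(1)<11.$$
The speed of this fall is of order $N$, which is much larger than $\omega$ and much smaller than $\kappa_t$. The argument of Step 2 therefore gives a new rest time $T'\le T+11N$.

**Step 6: the transport plans.** Choose $\lambda_0$ large enough for the preceding estimates, and fix $\lambda\ge\lambda_0$, $\beta$ and $L$. There are infinitely many consecutive cycles $(T,T']$. In each of them, $y_t\ge1$ for $2.1\le s\le9.1$. Since $7/11>5/8$, this covers at least $5/8$ of the cycle. Moreover, $(T'-T)/T\le11\sqrt{\omega/(2T)}$, which tends to $0$ as $T\to\infty$. So the set $\{t:y_t\ge1\}$ has lower density at least $5/8$.

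Row 2 of $R$ vanishes, and $\Gamma^t_{23}\le\nu_3$. When $y_t\ge1$, (3) therefore gives
$$\Gamma^t_{21}=\frac{\nu_1}{\nu_3}\,\lambda^{-Ly_t}\,\Gamma^t_{23}\le\frac1\lambda,\qquad (\Gamma^t\mathbf 1)_2\le\frac1\lambda+\nu_2+\nu_3\le\frac3\lambda.$$
We have $\mu_2=\frac12-o(1)$, and $\|r-\mu\|_1\ge2(\mu_2-r_2)$ for every probability vector $r$. This proves conclusion 2 and the first half of conclusion 1, after increasing $\lambda_0$ if necessary. At all other times $(\Gamma^t\mathbf 1)_2\le1$. Hence
$$\limsup_t\,(\hat\Gamma^t\mathbf 1)_2\le\frac38+\frac3\lambda,$$
which gives conclusion 3.

Finally, take $t=T+\lfloor7N/4\rfloor$ in any cycle. By Step 3, both $\tilde x_t+\kappa_{t+1}$ and $\tilde y_t$ are below $-N^2/4$. By Lemma 7 and the proof of Lemma 8(a), all inner iterates of this step have $x,y\le0$. After the last row scaling, entry $(2,1)$ is therefore
$$\frac{\mu_2\nu_1}{\nu_1+\nu_2\lambda^{Lx}+\nu_3\lambda^{Ly}}\ge\mu_2\nu_1.$$
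The last column scaling multiplies it by at least $\nu_1$. Thus $\Gamma^{t+1}_{21}\ge\mu_2\nu_1^2\ge0.49$ at least once in every cycle. ∎

### B.2 Proof of Theorem 2

Let $M=\|C\|_\infty$. Since $P(s)\to P^\star$, there is $\tau>0$ such that $\mathrm{KL}(P^\star|P(s))\le\theta/2$ for all $s\ge\tau$. Put $t_0=\lceil\tau\beta\rceil$, $P_t=P(t/\beta)$ and $F_t=E_t(P_t,0)$.

By (3), $\log(P_t/\Gamma^t)$ is the sum of a row term and a column term. Hence
$$\mathrm{KL}(P|\Gamma^t)=\mathrm{KL}(P|P_t)+\mathrm{KL}(P_t|\Gamma^t)\qquad\text{for all }P\in\Pi.\tag{18}$$

**Step 1: $F_{t_0}\to0$ as $\beta\to\infty$.** If $C/\beta$ is replaced by $0$, then $\Gamma^2=\mu\nu^\top$ and $b^2$ is constant. By continuity and (18), $F_2\to0$ as $\beta\to\infty$.

Let $\beta\ge\max\{1,2M/\theta\}$ and $2\le t<t_0$, and suppose that $F_t\le\theta$. Then $|G_t(P_t,0)|\le\theta$. With $r=\|c^{t+1}-\nu\|_1$, (8) and (18) give
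$$F_{t+1}\le E_{t+1}(P_t,0)\le F_t-\frac{r^2}4+\frac M\beta\|X^{t+1}-P_t\|_1.\tag{19}$$
We bound the last norm in two parts. First, Pinsker's inequality gives
$$\|P_t-P_{t+1}\|_1^2\le\beta^{-1}\langle C,P_t-P_{t+1}\rangle,$$
so $\|P_t-P_{t+1}\|_1\le M/\beta$.

Second, write $P_{t+1}$ in the form (3), with column potential $\gamma=S_{t+1}(\gamma)$. The coordinates of any vector in the range of $S_k$ differ by at most $2kM/\beta$. Those of $d^t$ differ by at most $1$, because $F_t\le\theta$. Since $X^{t+1}$ and $P_{t+1}$ have the same row sums,
$$\|X^{t+1}-P_{t+1}\|_1^2\le\langle g^t+d^t-\gamma,\ c^{t+1}-\nu\rangle\le K_\tau r,\qquad K_\tau=4(\tau+1)M+1.$$
Thus (19) gives
$$F_{t+1}-F_t\le\frac{M^2}{\beta^2}+\sup_{r\ge0}\Big(\frac M\beta\sqrt{K_\tau r}-\frac{r^2}4\Big)=O(\beta^{-4/3}).$$
There are at most $\tau\beta$ such steps. For large $\beta$, induction yields $F_t\le F_2+O(\beta^{-1/3})\le\theta$ for all $2\le t\le t_0$. This proves the claim.

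**Step 2: convergence.** By (18),
$$E_{t_0}(P^\star,\psi^\star/\beta)\le\frac\theta2+2F_{t_0}+\frac{\mathrm{Var}_\nu(\psi^\star)}{\beta^2},$$
which is at most $\theta$ for large $\beta$. For this pair $G_t\ge0$. By induction, (8) then holds for all $t\ge t_0$, and
$$\sum_{t>t_0}\Big(\frac{\mathrm{gap}(X^t)}\beta+\frac14\|c^t-\nu\|_1^2\Big)\le\theta.$$
Lemma 6 gives $\Gamma^t\to P^\star$.

**Step 3: averages.** The gap is linear, so $\mathrm{gap}(\hat X^t)=O(1/t)$. For the marginal error, use the notation of Lemma 5, indexed by time. By (9),
$$\nu-c^{t+1}=\nu\odot\big(u^{t+1}-u^t+\delta_t\mathbf 1-\chi(\Delta^t)\big).$$
The vectors $u^t$ are bounded, because the energy is. Moreover,
$$\langle\nu,\chi(\Delta^t)\rangle=\delta_t=\mathrm{KL}(\nu|c^{t+1})=O(\|c^{t+1}-\nu\|_1^2)$$
is summable. So the partial sums of $\nu-c^t$ are bounded, and the marginal error of $\hat X^t$ is $O(1/t)$. ∎

### B.3 Proof of Proposition 3

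Let $p=\psi^\star/\beta$. For the linear update, Pinsker's inequality gives
$$\tfrac12\|d^{t+1}-p\|_2^2-\tfrac12\|d^t-p\|_2^2\le\langle d^t-p,\ \nu-c^{t+1}\rangle+\tfrac12J_t.$$
By (7), the nonnegative quantity $\mathrm{KL}(P^\star|\Gamma^t)+\frac12\|d^t-p\|_2^2$ decreases by at least $\mathrm{gap}(X^{t+1})/\beta+J_t/2$ at each step $t\ge1$. Both terms therefore tend to zero, and Lemma 6 applies. ∎
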